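\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fip}{\mathfrak{fip}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\Kat}{\mathrm{K}}
\newcommand{\E}{\mathsf{E}}
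\newcommand{\res}{{\restriction}}

\begin{document}

\title[Existence of certain ultrafilters is $\Sigma^2_1$-complete]{The existence of $\I$-ultrafilters which are not $\J$-ultrafilters is $\Sigma^2_1$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filip\'ow, Kowitz and Kwela proved under CH that, for a homogeneous $P^+(\J)$-ideal $\J$, an $\I$-ultrafilter which is not a $\J$-ultrafilter exists exactly when $\I$ is not Kat\v{e}tov below $\J$. We determine what becomes of this theorem for arbitrary Borel ideals.

For each $\Sigma^2_1$ statement $\varphi$ we construct $F_\sigma$ ideals $\I$ and $\J$ for which, under $\covM=\cc$, such an ultrafilter exists if and only if $\varphi$ holds. Either of the two ideals can be fixed in advance. Hence no projective criterion is possible, and CH does not decide the problem. For one pair of $F_\sigma$ ideals, the existence is equivalent in ZFC to CH. The principle that, for Borel ideals, such an ultrafilter exists whenever it can be forced to exist is equivalent to $\Sigma^2_1$-absoluteness, so it follows from CH and large cardinals.

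For analytic $\I$ and homogeneous $F_\sigma$ ideals $\J$, we also obtain the Kat\v{e}tov criterion from $\covM=\cc$ instead of $\mathfrak p=\cc$.
\end{abstract}

\maketitle

\section{Introduction}

The terminology is recalled in Section~\ref{sec:prelim}. We write $\E(\I,\J)$ for the statement that some $\I$-ultrafilter is not a $\J$-ultrafilter.

The statement $\E(\I,\J)$ always implies $\I\not\leq_\Kat\J$. Filip\'ow, Kowitz and Kwela \cite[Theorem~4.3]{FKK} proved the converse for tall $\I$ and $\leq_\Kat$-homogeneous $P^+(\J)$-ideals $\J$ under CH, and under $\mathfrak p=\cc$ when $\J$ is also $F_\sigma$. They deduced that, for Borel ideals of this kind, $\E(\I,\J)$ holds under CH as soon as it is consistent. They reached the same conclusion for $\I=\fin^2$ and all Borel $\J$, where the criterion is that $\J$ extends to an $F_\sigma$ ideal \cite[Theorem~6.3]{FKK}. Later, Kowitz and Kwela \cite{KK} found the criterion $\I\not\leq_\Kat\fin\times\J$ for another class of ideals $\J$, which includes the nowhere dense ideal and the density zero ideal. Each of these criteria is $\Sigma^1_2$ or $\Pi^1_2$, hence absolute. One would like to have such a criterion for all pairs of Borel ideals, or at least to know that CH always suffices to construct the ultrafilter.

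We show that both hopes fail, and we find the exact complexity of the problem. For Borel ideals, $\E(\I,\J)$ is by its form a $\Sigma^2_1$ statement. Our main result (Theorem~\ref{thm:main}) is the converse: \emph{under $\covM=\cc$, every $\Sigma^2_1$ statement is equivalent to $\E(\I,\J)$ for suitable $F_\sigma$ ideals, one of which can be fixed in advance.} The same holds for weak $\I$-ultrafilters and for $\I$-points. No ideal has lower Borel complexity than $F_\sigma$. Some assumption beyond ZFC is needed, since Cancino-Manr\'iquez \cite{Can} showed that consistently there is no $\I$-ultrafilter for any $F_\sigma$ ideal $\I$.

On the positive side, we extend \cite[Theorem~4.3]{FKK} in two directions. First, for analytic $\I$ we replace $\mathfrak p=\cc$ by $\covM=\cc$ (Corollary~\ref{cor:covM}). Second, we identify the exact hypothesis under which the transfer from forcing extensions to the ground model holds for \emph{all} Borel ideals. It is $\Sigma^2_1$-absoluteness, which by a theorem of Woodin follows from CH and large cardinals (Corollary~\ref{cor:abs}).

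The closest complexity result we know of is due to Greb\'ik and Hru\v{s}\'ak \cite{GH}. They used the $\Pi^1_2$-completeness of tallness to show that no tall Borel ideal is Kat\v{e}tov below all the others. Our finite combinatorics (rapidly growing parameters, and shrinking a product one coordinate at a time) is borrowed from the work of Goldstern and Shelah \cite{GS} and Kellner \cite{Kel} on cardinal invariants defined by slaloms.

Section~\ref{sec:lower} contains the improvement to $\covM=\cc$. In Section~\ref{sec:ideals} we associate two $F_\sigma$ ideals with a system of infinite clauses. In Section~\ref{sec:solutions} we show that an ultrafilter separates these ideals exactly when the system has a solution. Section~\ref{sec:complete} translates $\Sigma^2_1$ statements into systems and draws the consequences. In Section~\ref{sec:by} we answer \cite[Question~7.7]{FKK} in the negative.

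\section{Preliminaries}\label{sec:prelim}

\subsection{Ideals and ultrafilters}
Ideals live on countably infinite sets, are proper, and contain all finite sets. Ultrafilters are free. We write $\J^+$ for the family of sets outside $\J$, and $\J^*$, $\cU^*$ for the dual filter and the dual ideal. A family has \emph{$\J^+$-FIP} if all its finite intersections are in $\J^+$. The ideal $\fin^2$ consists of the subsets of $\omega\times\omega$ with only finitely many infinite columns.

An ideal generated by a $\sigma$-compact family is $F_\sigma$. We code $F_\sigma$ ideals by sequences of trees. We use the standard fact that if $\J$ is $F_\sigma$, then for every countable family $\cA$ with $\J^+$-FIP there is $A\in\J^+$ such that $A\setminus X$ is finite for all $X\in\cA$. In particular, $F_\sigma$ ideals are $P^+(\J)$-ideals in the sense of \cite{FKK}.

Throughout, $\cF$ is one of three classes: all functions, finite-to-one functions, or one-to-one functions. We write $\I\leq_\cF\J$ if some $f\in\cF$ satisfies $f^{-1}[B]\in\J$ for all $B\in\I$. For the first class this is the Kat\v{e}tov order $\leq_\Kat$. An ideal $\J$ is \emph{$\leq_\cF$-homogeneous} if $\J\res A\leq_\cF\J$ for all $A\in\J^+$. An ultrafilter $\cU$ with $\I\not\leq_\cF\cU^*$ is called an \emph{$\I$-ultrafilter} \cite{Bau}, a \emph{weak $\I$-ultrafilter} or an \emph{$\I$-point}, according to the class $\cF$.

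Let $\E_\cF(\I,\J)$ say that some ultrafilter $\cU$ satisfies $\I\not\leq_\cF\cU^*$ and $\J\leq_\cF\cU^*$. Thus $\E$ is $\E_\cF$ for the class of all functions. An $\I$-ultrafilter $\cU$ with $\J\subseteq\cU^*$ witnesses all three statements $\E_\cF(\I,\J)$.

\subsection{The cardinal $\fip$}
Following \cite{FKK}, let $\fip(\I,\J,\cF)$ be the least size of a family $\cA$ with $\J^+$-FIP for which there is $f\in\cF$ such that $\cA\cup\{f^{-1}[B]\}$ fails to have $\J^+$-FIP for every $B\in\I$. If there is no such family, the value is $\cc^+$. We omit $\cF$ when it is the class of all functions.

\begin{theorem}[{\cite[Theorem~3.2]{FKK}}]\label{thm:FKK}
If $\fip(\I,\J,\cF)\geq\cc$, then some ultrafilter $\cU$ satisfies $\I\not\leq_\cF\cU^*$ and $\J\subseteq\cU^*$.
\end{theorem}

Our lower bounds for $\fip$ use the fact that fewer than $\covM$ comeager subsets of a nonempty Polish space have a common point.

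\subsection{$\Sigma^2_1$ statements}
A \emph{$\Sigma^2_1$ formula} has the form $\exists S\subseteq2^\omega\,\psi(S,z)$. Here $z\in2^\omega$ is a parameter, and $\psi$ is a formula of second order arithmetic (with variables over $\omega$ and $2^\omega$) which may contain atomic formulas $x\in S$. Negations of $\Sigma^2_1$ formulas are \emph{$\Pi^2_1$}.

Projective formulas are both $\Sigma^2_1$ and $\Pi^2_1$. By the usual diagonal argument, some $\Sigma^2_1$ subset of $2^\omega$ is not $\Pi^2_1$, even with parameters. A true $\Sigma^2_1$ statement remains true after forcing which adds no reals. For Borel ideals, $\E_\cF(\I,\J)$ is $\Sigma^2_1$ in their codes.

\begin{theorem}[Woodin; see {\cite[Section~3.2]{Lar}}]\label{thm:Woodin}
Assume CH and that there is a proper class of measurable Woodin cardinals. Then every $\Sigma^2_1$ statement with a real parameter which holds in some set forcing extension is true.
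\end{theorem}

\section{A lower bound for the cardinal $\fip$}\label{sec:lower}

We begin with the case in which the Kat\v{e}tov order does give the answer.

\begin{theorem}\label{thm:lower}
Let $\I$ be an analytic ideal and $\J$ an $F_\sigma$ ideal. If $\I\not\leq_\cF\J\res A$ for all $A\in\J^+$, then $\covM\leq\fip(\I,\J,\cF)$.
\end{theorem}

\begin{proof}
Fix $f\in\cF$ and a family $\cA\subseteq\J^+$ of size less than $\covM$ which is closed under finite intersections. Let $\pi:\omega^\omega\to\I$ be a continuous surjection. For $X\in\cA$, the set
$$G_X=\{y\in\omega^\omega: X\cap f^{-1}[\pi(y)]\notin\J\}$$
is $G_\delta$. We need a point common to all the sets $G_X$.

Countably many of them always have a common point. Indeed, take $A\in\J^+$ almost contained in each of the corresponding sets $X$. Since $f\res A$ does not witness $\I\leq_\cF\J\res A$, there is $y$ with $A\cap f^{-1}[\pi(y)]\notin\J$.

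Call $u\in\omega^{<\omega}$ \emph{bad} if there is a countable $\cA_u\subseteq\cA$ such that no point of $\bigcap_{X\in\cA_u}G_X$ extends $u$. The empty sequence is not bad. Let $\cA'$ be the union of the families $\cA_u$ over all bad $u$, and let $P$ be the closed set of points with no bad initial segment. Then $\cA'$ is countable and $\bigcap_{X\in\cA'}G_X\subseteq P$.

If $u$ is not bad and $Y\in\cA$, then some point of $G_Y\cap\bigcap_{X\in\cA'}G_X$ extends $u$. Hence $P$ is nonempty and each $G_Y\cap P$ is a dense $G_\delta$ subset of $P$. As $|\cA|<\covM$, these sets have a common point.
\end{proof}

\begin{corollary}\label{cor:covM}
Assume $\covM=\cc$. For an analytic ideal $\I$ and a $\leq_\cF$-homogeneous $F_\sigma$ ideal $\J$, the following conditions are equivalent.
\begin{enumerate}
\item $\I\not\leq_\cF\J$.
\item Some ultrafilter $\cU$ satisfies $\I\not\leq_\cF\cU^*$ and $\J\subseteq\cU^*$.
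\item $\E_\cF(\I,\J)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By homogeneity, (1) gives the hypothesis of Theorem~\ref{thm:lower}, so (2) follows from Theorem~\ref{thm:FKK}. Clearly (2) implies (3), and (3) implies (1) because $\leq_\cF$ is transitive.
\end{proof}

\begin{remark}
For $\J=\fin$, the cardinal $\fip(\I,\J)$ is the generic existence number of \cite{BF}, and the bound is essentially known. That case also shows that Theorem~\ref{thm:lower} is sharp: the generic existence number of selective ultrafilters equals $\covM$ (see \cite{BF}).
\end{remark}

\section{The ideals associated with a system of clauses}\label{sec:ideals}

\begin{definition}
A \emph{clause} is a sequence $c\in(2^\omega)^\omega$. A \emph{system} is a pair $(\cC,\cH)$, where $\cC$ is a nonempty closed set of clauses and $\cH\subseteq2^\omega\times2^\omega$ is $F_\sigma$. A set $T\subseteq2^\omega$ \emph{meets} $\cC$ if for each $c\in\cC$ there is $j$ with $c(j)\in T$. It is a \emph{solution} of the system if, in addition, $(T\times T)\cap\cH=\emptyset$.
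\end{definition}

We will attach a notion of smallness to every $x\in2^\omega$. An ultrafilter then determines the set $T$ of those $x$ for which it contains an $x$-small set. One ideal will force $T$ to meet $\cC$, and the other will force $T$ to avoid $\cH$.

\subsection{Small sets and boxes}
Let $\prec$ order $2^{<\omega}$ first by length and then lexicographically. By recursion on $\prec$, for $\sigma\in2^n$ put
$$p_\sigma=\prod_{\tau\prec\sigma}d_\tau,\qquad q_\sigma=2^{(n+1)^2}p_\sigma,\qquad\lambda_\sigma=q_\sigma^{\,p_\sigma},\qquad d_\sigma=\lambda_\sigma^{\,n+1}.$$
We identify a natural number with the set of its predecessors. Let
$$\Omega_n=\prod_{\sigma\in2^n}d_\sigma\qquad\text{and}\qquad\Omega=\bigcup_{n\in\omega}\Omega_n.$$
For $s\in\Omega_n$ we write $|s|=n$. Since each $\Omega_m$ has at least two elements,
\begin{equation}\label{eq:count}
\sum_{m<n}|\Omega_m|\leq p_\sigma\leq\lambda_\sigma\qquad\text{for all }\sigma\in2^n.
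\end{equation}

A subset of $d_\sigma$ is \emph{small} if it has at most $\lambda_\sigma$ elements. For $x\in2^\omega$, a set $X\subseteq\Omega$ is \emph{$x$-small} if $\{s(x\res n):s\in X\cap\Omega_n\}$ is a small subset of $d_{x\res n}$ for every $n$.

A \emph{box of level $n$} is a nonempty product $C=\prod_{\sigma\in2^n}C_\sigma\subseteq\Omega_n$. For a finite $a\subseteq2^\omega$ and $r\in\omega$, it is an \emph{$(a,r)$-box} if $n\geq r$ and
$$|C_\sigma|\geq\lambda_\sigma^{\,r}\quad\text{for all }\sigma\in2^n\text{ with }\sigma\res r\notin\{x\res r:x\in a\}.$$
Thus no lower bound is imposed on the coordinates close to $a$. Every $(a,r+1)$-box is an $(a,r)$-box, and $\Omega_n$ is an $(\emptyset,n)$-box.

\begin{lemma}\label{lem:shrink}
Let $C$ be an $(a,r+1)$-box of level $n$ and let $g$ be a function on $C$.
\begin{enumerate}
\item If $|g[C]|\leq q_\sigma$ for all $\sigma\in2^n$, then $g$ is constant on some $(a,r)$-box $C'\subseteq C$.
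\item Let $\tau\in2^n$ and $x\in2^\omega$ satisfy $\tau\res r=x\res r$. If $g:C\to d_\tau$, then there is an $(a\cup\{x\},r)$-box $C'\subseteq C$ such that $g[C']$ is a small subset of $d_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that, on some box, $g$ takes at most $q_\sigma$ values and does not depend on the coordinates after $\sigma$. Each element of the $\sigma$th factor determines $g$ as a function of the coordinates before $\sigma$. There are at most $q_\sigma^{p_\sigma}=\lambda_\sigma$ such functions. Hence, keeping at least a $1/\lambda_\sigma$ fraction of the $\sigma$th factor, we can make $g$ independent of the coordinate $\sigma$ as well.

For (1), apply this step to all $\sigma\in2^n$ in decreasing order. For (2), apply it in decreasing order to all $\sigma\in 2^n$ with $\sigma\succ\tau$, which is possible because $d_\tau\leq p_\sigma\leq q_\sigma$. Then replace the $\tau$th factor by one of its points. Now $g$ depends only on the coordinates before $\tau$, so it takes at most $p_\tau\leq\lambda_\tau$ values. Since $\tau\res r=x\res r$, the result is an $(a\cup\{x\},r)$-box.
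\end{proof}

\begin{definition}
A set $X\subseteq\Omega$ is \emph{$a$-large} if it contains an $(a,r)$-box for every $r$. For $T\subseteq2^\omega$, let $\K_T$ be the family of subsets of $\Omega$ which are not $a$-large for any finite $a\subseteq T$.
\end{definition}

\begin{lemma}\label{lem:K}\
\begin{enumerate}
\item If $X\cup Y$ is $a$-large, then $X$ or $Y$ is $a$-large.
\item $\K_T$ is an ideal.
\item If $x\notin T$, then every $x$-small set belongs to $\K_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shrink}(1), for each $r$ one of $X,Y$ contains an $(a,r)$-box. One of them does so for infinitely many $r$, hence for all $r$. This proves (1). Item (2) follows, because $\Omega$ is $\emptyset$-large and no finite set is $a$-large.

For (3), let $a\subseteq T$ be finite. Choose $r\geq2$ such that $x\res r\neq x'\res r$ for all $x'\in a$. An $(a,r)$-box $C$ of level $n$ has $|C_{x\res n}|>\lambda_{x\res n}$, so it is not contained in an $x$-small set.
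\end{proof}

\subsection{The ideals $\I_\cC$ and $\J_\cH$}
Let $(\cC,\cH)$ be a system. The ideal $\J_\cH$ on $\Omega$ is generated by the finite sets and the sets $X\cap X'$, where $X$ is $x$-small, $X'$ is $x'$-small and $(x,x')\in\cH$.

For a clause $c$, put $c[n]=(c(0)\res n,\dots,c(n)\res n)$. Let
$$R_n=\{c[n]:c\in\cC\}\qquad\text{and}\qquad R=\bigcup_{n\in\omega}R_n.$$
We order $R$ by $c[m]\sqsubseteq c[n]$ for $m\leq n$. It is a tree with a single root, and $|R_n|\leq2^{n(n+1)}$. Since $\cC$ is closed, its infinite branches are exactly the sequences $(c[n])_{n\in\omega}$ with $c\in\cC$. Put $\Delta_n=R_n\times\Omega_n$ and $\Delta=\bigcup_n\Delta_n$.

A \emph{marking} consists of a set $M\subseteq R$ and, for each $n$ and each $\rho\in M\cap R_n$, a \emph{label} $j_\rho\leq n$ and a small set $b_\rho\subseteq d_{\rho(j_\rho)}$. We require that \emph{comparable nodes of $M$ have the same label}. A marking determines the \emph{basic set}
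$$\{(\rho,t)\in\Delta:\rho\in M\text{ and }t(\rho(j_\rho))\in b_\rho\}.$$
The ideal $\I_\cC$ on $\Delta$ is generated by the basic sets. For $c\in\cC$, we define a one-to-one function $e_c:\Omega\to\Delta$ by $e_c(s)=(c[|s|],s)$.

\begin{lemma}\label{lem:IJ}\
\begin{enumerate}
\item If $B$ is a basic set and $c\in\cC$, then $e_c^{-1}[B]$ is $c(j)$-small for some $j$.
\item If $B\subseteq\Delta$ and $|B\cap\Delta_n|\leq\lambda_\sigma$ for all $n$ and all $\sigma\in2^n$, then $B\in\I_\cC$.
\item $\I_\cC$ and $\J_\cH$ are $F_\sigma$ ideals, and $\I_\cC$ is tall.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the common label $j$ of the nodes of $M$ on the branch of $c$. If there are no such nodes, the preimage is empty. For (2), take $M=R$ and all labels equal to $0$.

By (2), $\I_\cC$ contains the finite sets and is tall. Lemma~\ref{lem:K} with $T=\emptyset$ and item (1) show that both ideals are proper. A marking makes one of finitely many choices at each node, subject to a closed condition, and the basic set depends continuously on it. So the basic sets form a compact family. The set of pairs $(x,X)$ such that $X$ is $x$-small is compact as well, so the generators of $\J_\cH$ form a $\sigma$-compact family.
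\end{proof}

By compactness, codes of $\I_\cC$ and $\J_\cH$ can be defined arithmetically from $R$ and from a code of $\cH$, respectively.

\section{$\I_\cC$-ultrafilters which are not $\J_\cH$-ultrafilters}\label{sec:solutions}

Passing from an ultrafilter to a solution requires no additional axioms.

\begin{theorem}\label{thm:sound}
If $\E_\cF(\I_\cC,\J_\cH)$ holds, then $(\cC,\cH)$ has a solution.
\end{theorem}

\begin{proof}
Let $\I_\cC\not\leq_\cF\cU^*$, and let $h\in\cF$ witness $\J_\cH\leq_\cF\cU^*$. Put
$$T=\{x\in2^\omega:h^{-1}[X]\in\cU\text{ for some $x$-small set }X\}.$$
If $x,x'\in T$ are witnessed by $X,X'$, then $h^{-1}[X\cap X']\in\cU$. So $X\cap X'\notin\J_\cH$, and therefore $(x,x')\notin\cH$.

Let $c\in\cC$. Since $e_c\circ h\in\cF$, there is $B\in\I_\cC$ with $h^{-1}[e_c^{-1}[B]]\in\cU$. As $\cU$ is an ultrafilter, we may take $B$ basic. By Lemma~\ref{lem:IJ}(1), $c(j)\in T$ for some $j$.
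\end{proof}

For the converse we have to handle arbitrary functions into $\Delta$, and not only the functions $e_c$. The next theorem does this, with no definability assumption on $T$.

\begin{theorem}\label{thm:key}
If $T\subseteq2^\omega$ meets $\cC$, then $\covM\leq\fip(\I_\cC,\K_T)$.
\end{theorem}

\begin{proof}
Write $\K=\K_T$. Fix $f:\Omega\to\Delta$ and a family $\cA$ with $\K^+$-FIP such that $|\cA|<\covM$. Extend $\cA\cup\K^*$ to an ultrafilter $\cV$, so that $\cV\subseteq\K^+$. If $f^{-1}[B]\in\cV$ for some $B\in\I_\cC$, we are done. So assume that there is no such $B$.

It suffices to find a nonempty Polish space $P$ and sets $B_y\in\I_\cC$ for $y\in P$ such that
\begin{equation}\label{eq:goal}
\{y\in P:X\cap f^{-1}[B_y]\notin\K\}\text{ is comeager for every }X\in\cV.
\end{equation}
Indeed, one $y$ then works for all finite intersections of members of $\cA$. When checking \eqref{eq:goal}, we may replace $X$ by a smaller member of $\cV$.

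Write $f(s)=(\rho(s),t(s))$, and define $\ell(s)$ by $f(s)\in\Delta_{\ell(s)}$. By our assumption, $L_m=\{s:\ell(s)\geq m\}\in\cV$ for every $m$. The image of $\{s:\ell(s)>|s|\}$ has at most $\sum_{m<n}|\Omega_m|$ points in $\Delta_n$. By \eqref{eq:count} and Lemma~\ref{lem:IJ}(2), this image belongs to $\I_\cC$. Hence $\{s:\ell(s)>|s|\}\notin\cV$, and two cases remain.

\medskip
\emph{Case 1.} The set $Y=\{s:\ell(s)<|s|\}$ belongs to $\cV$.

Let $P=\prod_n\Delta_n$ and $B_y=\{y(n):n\in\omega\}$. Then $B_y\in\I_\cC$ by Lemma~\ref{lem:IJ}(2). Fix $X\in\cV$ with $X\subseteq Y$, and put
$$Z=\{\delta\in\Delta:X\cap f^{-1}[\{\delta\}]\notin\K\}.$$
If $Z$ is infinite, then $\{y:B_y\cap Z\neq\emptyset\}$ is open and dense, which gives \eqref{eq:goal} for $X$.

If $Z$ is finite, we intersect $X$ with a suitable $L_m$ and assume that $Z=\emptyset$. Then $X\setminus L_m\in\K$ for all $m$. Choose a finite $a\subseteq T$ such that $X$ is $a$-large. By Lemma~\ref{lem:K}(1), each $X\cap L_m$ is $a$-large. On a box of level $n$ contained in $Y$, the function $f$ takes values in $\bigcup_{k<n}\Delta_k$. By \eqref{eq:count}, this set has at most $2^{n(n+1)}p_\sigma\leq q_\sigma$ elements for each $\sigma\in2^n$. So by Lemma~\ref{lem:shrink}(1), for all $m$ and $r$ the set $X\cap L_m$ contains an $(a,r)$-box on which $f$ is constant. It follows that
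$$\{y\in P:X\cap f^{-1}[B_y]\text{ contains an $(a,r)$-box}\}$$
is open and dense for every $r$. For $y$ in all these sets, $X\cap f^{-1}[B_y]$ is $a$-large.

\medskip
\emph{Case 2.} The set $Y=\{s:\ell(s)=|s|\}$ belongs to $\cV$.

For $\eta\in R$, let $N_\eta=\{s\in Y:\eta\sqsubseteq\rho(s)\}$. For the root this set is $Y$. Up to a finite set, $N_\eta$ is the disjoint union of the finitely many sets $N_{\eta'}$, where $\eta'$ is an immediate successor of $\eta$. Hence there is $c^*\in\cC$ such that $N_{c^*[m]}\in\cV$ for all $m$.

Call $c\in\cC$ a \emph{limit clause} of $X\subseteq Y$ if there is a finite $a\subseteq T$ such that $X\cap N_{c[m]}$ is $a$-large for all $m$. By the same decomposition and Lemma~\ref{lem:K}(1), every subset of $Y$ which is in $\K^+$ has a limit clause.

For $j\in\omega$, let $P_j$ be the compact space of all functions $b$ which assign a small set $b(\eta)\subseteq d_{\eta(j)}$ to each $\eta\in\bigcup_{n\geq j}R_n$. For $b\in P_j$, let $B^j_b$ be the basic set given by these nodes, the constant label $j$, and the sets $b(\eta)$.

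\begin{claim}
If $c$ is a limit clause of $X\subseteq Y$ and $c(j)\in T$, then $X\cap f^{-1}[B^j_b]\notin\K$ for comeager many $b\in P_j$.
\end{claim}

To prove the claim, let $a$ witness that $c$ is a limit clause, and put $a'=a\cup\{c(j)\}\subseteq T$. It is enough to show that, for each $r$, the open set of those $b$ for which $X\cap f^{-1}[B^j_b]$ contains an $(a',r)$-box is dense.

Suppose that $b$ has been specified on finitely many nodes. Choose $m\geq\max(j,r)$ larger than their levels. The set $X\cap N_{c[m]}$ contains an $(a,r+2)$-box of some level $n\geq m$. Since $|R_n|\leq q_\sigma$ for all $\sigma\in2^n$, Lemma~\ref{lem:shrink}(1) gives an $(a,r+1)$-box inside it on which $\rho(s)$ has a constant value $\eta\in R_n$. As $c[m]\sqsubseteq\eta$, the sequence $\tau=\eta(j)$ satisfies $\tau\res r=c(j)\res r$. By Lemma~\ref{lem:shrink}(2), we can shrink further to an $(a',r)$-box $C$ such that $\{t(s)(\tau):s\in C\}$ is a small subset of $d_\tau$. We are free to take this set as $b(\eta)$, and then $C\subseteq X\cap f^{-1}[B^j_b]$. The claim is proved.

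\smallskip
Let $Q$ be the set of nodes of $R$ which are not on the branch of $c^*$, but whose immediate predecessor is. These nodes are pairwise incomparable. Fix $j^*$ with $c^*(j^*)\in T$. Put $P=\omega^Q\times\prod_jP_j$, and for $y=(k,(b_j)_j)\in P$ define
$$B_y=B^{j^*}_{b_{j^*}}\ \cup\ \bigcup_{\eta\in Q}\bigl\{(\eta',t)\in B^{k(\eta)}_{b_{k(\eta)}}:\eta\sqsubseteq\eta'\bigr\}.$$
The union over $Q$ is a single basic set, because nodes above different elements of $Q$ are incomparable. Thus $B_y\in\I_\cC$.

Fix $X\in\cV$ with $X\subseteq Y$. For each $m$, let $c_m$ be a limit clause of $X\cap N_{c^*[m]}$. Then $c_m[m]=c^*[m]$. If $c_m=c^*$ for some $m$, then the claim applied to $j^*$ gives \eqref{eq:goal} for $X$.

Otherwise, the branch of each $c_m$ passes through a node $\eta_m\in Q$ of level greater than $m$, and $c_m$ is a limit clause of $X\cap N_{\eta_m}$. Choose $j_m$ with $c_m(j_m)\in T$. Comeager many $y\in P$ have both of the following properties:
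\begin{itemize}
\item $X\cap N_{\eta_m}\cap f^{-1}[B^{j_m}_{b_{j_m}}]\notin\K$ for all $m$ (by the claim);
\item $k(\eta_m)=j_m$ for some $m$ (because $\{\eta_m:m\in\omega\}$ is infinite).
\end{itemize}
For such $y$ and $m$, the set displayed in the first item is contained in $X\cap f^{-1}[B_y]$. This proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:complete}
Assume $\covM=\cc$. If $(\cC,\cH)$ has a solution, then there is an $\I_\cC$-ultrafilter $\cU$ with $\J_\cH\subseteq\cU^*$.
\end{corollary}

\begin{proof}
Let $T$ be a solution. Every pair in $\cH$ has a coordinate outside $T$, so $\J_\cH\subseteq\K_T$ by Lemma~\ref{lem:K}. By Theorems~\ref{thm:key} and~\ref{thm:FKK}, there is an $\I_\cC$-ultrafilter $\cU$ with $\K_T\subseteq\cU^*$.
\end{proof}

\section{Connection with $\Sigma^2_1$ statements}\label{sec:complete}

\subsection{From formulas to systems}
For $x\in2^\omega$, let $\bar x$ be obtained by changing the first digit of $x$. Put $\cH^\natural=\{(x,\bar x):x\in2^\omega\}$.

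Regard each $v\in2^\omega$ as a propositional variable, and $i^\frown v$ as the literal ``$v$ has value $i$''. We write $v$ for $1^\frown v$ and $\neg v$ for $0^\frown v$ in disjunctions. A clause is then a countable disjunction of literals. Finite disjunctions are made infinite by repeating the last literal. The system $(\cC,\cH^\natural)$ has a solution if and only if $\cC$ is \emph{satisfiable}, that is, some valuation of the variables makes every clause of $\cC$ true.

The next lemma is a routine combination of Skolemization with the usual reduction of formulas to clauses.

\begin{lemma}\label{lem:normal}
To every $\Sigma^2_1$ formula $\varphi$ and every $z\in2^\omega$ one can assign a nonempty closed set of clauses $\cC_{\varphi,z}$, whose tree is arithmetical in $z$ uniformly, such that $\varphi(z)$ holds if and only if $\cC_{\varphi,z}$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\varphi$ be $\exists S\,\psi(S,z)$. We may assume that negations occur in $\psi$ only in front of atomic formulas, and that the atomic formulas not mentioning $S$ compare numbers or read a digit of a real. Below, $\theta$ ranges over the subformulas of $\psi$, and $\alpha$ over the assignments of values to the finitely many number and real variables of $\psi$. We write $\alpha(u/w)$ for $\alpha$ with the value of $u$ changed to $w$.

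We use propositional variables $[x]$ for $x\in2^\omega$, $[\theta,\alpha]$, and $[\theta,\alpha,i]$ for $i\in\omega$. They form countably many copies of the Cantor space. We identify these copies, in a recursive way, with disjoint basic clopen subsets of $\{v:v(0)=1\}$. Let $\cD$ consist of the following clauses, for all $\theta$ and $\alpha$.
\begin{enumerate}
\item If $\theta$ is an atomic or negated atomic formula which does not mention $S$ and is false under $\alpha$: the clause $\neg[\theta,\alpha]$.
\item If $\theta$ is $x\in S$: $\neg[\theta,\alpha]\vee[\alpha(x)]$. If $\theta$ is $x\notin S$: $\neg[\theta,\alpha]\vee\neg[\alpha(x)]$.
\item If $\theta$ is $\theta_0\wedge\theta_1$: $\neg[\theta,\alpha]\vee[\theta_i,\alpha]$ for $i=0,1$.
\item If $\theta$ is $\theta_0\vee\theta_1$: $\neg[\theta,\alpha]\vee[\theta_0,\alpha]\vee[\theta_1,\alpha]$.
\item If $\theta$ is $\forall u\,\theta_0$, with $u$ of either sort: $\neg[\theta,\alpha]\vee[\theta_0,\alpha(u/w)]$ for every $w$ of that sort.
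\item If $\theta$ is $\exists n\,\theta_0$, with $n$ a number variable: $\neg[\theta,\alpha]\vee\bigvee_{m\in\omega}[\theta_0,\alpha(n/m)]$.
\item If $\theta$ is $\exists x\,\theta_0$, with $x$ a real variable: for every $y\in2^\omega$, the clause
$$\neg[\theta,\alpha]\vee[\theta_0,\alpha(x/y)]\vee\bigvee_{i\in\omega}\bigl(\text{``}[\theta,\alpha,i]\text{ has value }1-y(i)\text{''}\bigr).$$
\end{enumerate}
Finally, add to $\cD$ the clause $[\psi,\alpha_z]$, where $\alpha_z$ gives the parameter the value $z$ and all other variables the value zero.

Suppose that a valuation satisfies $\cD$, and let $S=\{x:[x]\text{ is true}\}$. By induction on $\theta$, if $[\theta,\alpha]$ is true, then $\theta$ holds under $\alpha$. In case (7), use the clause in which $y(i)$ is the value of $[\theta,\alpha,i]$ for every $i$. Hence $\psi(S,z)$ holds.

Conversely, suppose that $\psi(S,z)$ holds. Give $[x]$ the truth value of $x\in S$, and $[\theta,\alpha]$ the truth value of $\theta$ under $\alpha$. For each true $\theta$ as in (7), choose a witness and let $[\theta,\alpha,i]$ be its $i$th digit. This valuation satisfies $\cD$.

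Once the subformula and all numerical data are fixed, the clauses in each item depend continuously on finitely many reals, which range over a clopen set. So $\cD=\bigcup_m\cD_m$ with each $\cD_m$ compact. To obtain a closed set, we use the new variables $v_m=0^{m+1}1^\omega$ and their limit $v_\infty=0^\omega$. Let $\cC_{\varphi,z}$ consist of the clauses
\begin{gather*}
v_m\vee c\quad(m\in\omega,\ c\in\cD_m),\qquad v_\infty\vee c\quad(c\text{ an arbitrary clause}),\\
\neg v_0,\qquad\neg v_{m+1}\vee v_m\quad(m\in\omega),\qquad\neg v_\infty\vee v_\infty.
\end{gather*}
This set is closed. A valuation satisfying it makes every $v_m$ false, so it satisfies $\cD$. A valuation satisfying $\cD$ satisfies $\cC_{\varphi,z}$ once we make $v_\infty$ true and all $v_m$ false. All the maps used above are recursive, and $z$ occurs in only one clause of $\cD$, which gives the definability of the tree.
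\end{proof}

We can also keep the clauses fixed and vary $\cH$. For $j\in\omega$ and $w\in2^\omega$, put $\langle j,w\rangle=0^j1^\frown w$. Let $\cC^\natural$ be the compact set of the clauses $(\langle j,w\rangle)_{j\in\omega}$, where $w\in2^\omega$.

\begin{lemma}\label{lem:fixed}
For every nonempty closed set of clauses $\cC$ there is an $F_\sigma$ set $\cH_\cC$, with a code arithmetical in the tree of $\cC$, such that $\cC$ is satisfiable if and only if $(\cC^\natural,\cH_\cC)$ has a solution.
\end{lemma}

\begin{proof}
Fix a recursive homeomorphism $w\mapsto c_w$ of $2^\omega$ onto $(2^\omega)^\omega$, and put
$$\cH_\cC=\bigl\{(\langle j,w\rangle,\langle j',w'\rangle):c_w,c_{w'}\in\cC\text{ and }c_{w'}(j')=\overline{c_w(j)}\bigr\}.$$
For fixed $j$ and $j'$ this is a compact set. If $T$ solves $(\cC,\cH^\natural)$, then the set $\{\langle j,w\rangle:c_w\notin\cC\text{ or }c_w(j)\in T\}$ solves $(\cC^\natural,\cH_\cC)$. If $T'$ solves $(\cC^\natural,\cH_\cC)$, then the set $\{c_w(j):\langle j,w\rangle\in T'\text{ and }c_w\in\cC\}$ solves $(\cC,\cH^\natural)$.
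\end{proof}

\subsection{The main theorem and its consequences}
Put $\I^\natural=\I_{\cC^\natural}$ and $\J^\natural=\J_{\cH^\natural}$. These are two fixed $F_\sigma$ ideals.

\begin{theorem}\label{thm:main}
To every $\Sigma^2_1$ formula $\varphi$ and every $z\in2^\omega$ one can assign $F_\sigma$ ideals $\I_{\varphi,z}$ and $\J_{\varphi,z}$, with codes arithmetical in $z$ uniformly, so that the following holds whenever $(\I,\J)$ is $(\I_{\varphi,z},\J^\natural)$ or $(\I^\natural,\J_{\varphi,z})$.
\begin{enumerate}
\item If $\E_\cF(\I,\J)$ holds for one of the three classes $\cF$, then $\varphi(z)$ holds.
\item If $\varphi(z)$ holds and $\covM=\cc$, then there is an $\I$-ultrafilter $\cU$ with $\J\subseteq\cU^*$.
\end{enumerate}
In particular, under $\covM=\cc$, there is an $\I$-ultrafilter which is not a $\J$-ultrafilter if and only if $\varphi(z)$ holds.
\end{theorem}

\begin{proof}
For $\cC=\cC_{\varphi,z}$, put $\I_{\varphi,z}=\I_\cC$ and $\J_{\varphi,z}=\J_{\cH_\cC}$. By Lemmas~\ref{lem:normal} and~\ref{lem:fixed}, each of the systems $(\cC,\cH^\natural)$ and $(\cC^\natural,\cH_\cC)$ has a solution exactly when $\varphi(z)$ holds. Apply Theorem~\ref{thm:sound} and Corollary~\ref{cor:complete}.
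\end{proof}

The three corollaries below are stated for $\E$. Their proofs apply equally to each $\E_\cF$. The first one says that the definition of $\E(\I,\J)$ cannot be replaced by any simpler condition.

\begin{corollary}\label{cor:nocriterion}
Assume $\covM=\cc$. The set of codes of $F_\sigma$ ideals $\I$ with $\E(\I,\J^\natural)$ and the set of codes of $F_\sigma$ ideals $\J$ with $\E(\I^\natural,\J)$ are $\Sigma^2_1$-complete under Borel reductions. So they are not $\Pi^2_1$, and in particular not projective. For instance, there is no projective ideal $\J'$ such that $\E(\I,\J^\natural)\iff\I\not\leq_\Kat\J'$ for all $F_\sigma$ ideals $\I$.
\end{corollary}

\begin{proof}
Both sets are $\Sigma^2_1$, and Theorem~\ref{thm:main} provides the reductions. The class $\Pi^2_1$ is closed under Borel preimages and does not contain all $\Sigma^2_1$ sets. For projective $\J'$, the condition $\I\not\leq_\Kat\J'$ is projective in the code of $\I$.
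\end{proof}

\begin{corollary}\label{cor:examples}
There are tall $F_\sigma$ ideals $\I_1,\I_2,\I_3$ with arithmetical codes such that:
\begin{enumerate}
\item ZFC proves that $\E(\I_1,\J^\natural)$ is equivalent to CH;
\item ZFC proves that $\E(\I_2,\J^\natural)$ holds if and only if every real is constructible;
\item ZFC+CH proves that $\E(\I_3,\J^\natural)$ holds if and only if some real is not constructible.
\end{enumerate}
The same can be achieved with $\I^\natural$ fixed and the second ideal varying.
\end{corollary}

\begin{proof}
CH is $\Sigma^2_1$, as it says that some linear order on $2^\omega$ has only countable proper initial segments. The other two statements are projective. The first two statements imply CH, and CH implies $\covM=\cc$. Apply Theorem~\ref{thm:main}.
\end{proof}

Thus an $\I_3$-ultrafilter which is not a $\J^\natural$-point exists after adding a Cohen real to $L$, but not in $L$, although CH holds in both models. So \cite[Theorem~4.3(5)]{FKK} fails without homogeneity, even for $F_\sigma$ ideals. The next corollary shows exactly what is needed to recover it. Borel ideals are interpreted in set forcing extensions through their codes.

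\begin{corollary}\label{cor:abs}
The following conditions are equivalent.
\begin{enumerate}
\item For all Borel ideals $\I$ and $\J$, if $\E(\I,\J)$ holds in some forcing extension, then it is true.
\item The same holds for $\J=\J^\natural$ and all $F_\sigma$ ideals $\I$.
\item Every $\Sigma^2_1$ statement with a real parameter which holds in some forcing extension is true.
\end{enumerate}
These conditions follow from CH together with a proper class of measurable Woodin cardinals. They imply CH and that $\omega_1^{L[z]}$ is countable for every real $z$.
\end{corollary}

\begin{proof}
Condition (3) implies (1) because $\E(\I,\J)$ is $\Sigma^2_1$, and (1) clearly implies (2).

Assume (2), and let $\varphi(z)$ hold in a forcing extension, where $z$ is a ground model real. Collapse the continuum of that extension to $\omega_1$ with countable conditions. No reals are added, so $\varphi(z)$ still holds, and now CH holds too. The code of $\I_{\varphi,z}$ is the same in all these models. By Theorem~\ref{thm:main}(2), $\E(\I_{\varphi,z},\J^\natural)$ holds in the final extension. By (2) it is true, so $\varphi(z)$ is true by Theorem~\ref{thm:main}(1).

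The sufficiency of the large cardinal assumption is Theorem~\ref{thm:Woodin}. Finally, CH and the countability of $\omega_1^{L[z]}$ are $\Sigma^2_1$ statements which can be forced.
\end{proof}

We leave two problems open. The first is suggested by the theorem of Guzm\'an and Hru\v{s}\'ak \cite{GuH} that, for a certain $F_{\sigma\delta\sigma}$ ideal $\I$, there are $\I$-ultrafilters in ZFC. The second concerns the other hypothesis of \cite[Theorem~4.3]{FKK}.

\begin{question}
Can $\covM=\cc$ be removed from Theorem~\ref{thm:main} if Borel ideals of higher complexity are allowed?
\end{question}

\begin{question}
Let $\I$ and $\J$ be Borel, with $\J$ being $\leq_\Kat$-homogeneous but not a $P^+(\J)$-ideal. Does ZFC+CH prove that $\E(\I,\J)$ is true whenever it can be forced?
\end{question}

\section{By-products}\label{sec:by}

It is asked in \cite[Question~7.7]{FKK} whether $\mathfrak p=\cc$ implies $\fip(\I,\fin^2)=\cc$ for every tall P-ideal $\I$. Since $\mathfrak p\leq\mathfrak b$, the following shows that this equality fails for some such $\I$ whenever $\mathfrak p=\cc>\omega_1$.

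\begin{proposition}
If $\mathfrak b>\omega_1$, then there is a tall P-ideal $\I$ with $\fip(\I,\fin^2)\leq\omega_1$.
\end{proposition}

\begin{proof}
Identify $\omega\times\omega$, column by column, with the set $W$ whose $n$th column is
$$W_n=\{(n,m,u):m\in\omega,\ u\subseteq2^m,\ |u|\leq n\}.$$
Choose distinct $x_\alpha\in2^\omega$ for $\alpha<\omega_1$, and put $X_\alpha=\{(n,m,u)\in W:x_\alpha\res m\in u\}$. For a finite $F\subseteq\omega_1$, the set $W_n\cap\bigcap_{\alpha\in F}X_\alpha$ is infinite if and only if $|F|\leq n$. So $\cA=\{X_\alpha:\alpha<\omega_1\}$ has $(\fin^2)^+$-FIP.

Let $\I$ be the ideal of all $B\subseteq W$ such that, for all but countably many $\alpha$, every column of $B\cap X_\alpha$ is finite. For each $B\in\I$ there is $\alpha$ with $B\cap X_\alpha\in\fin^2$. Hence $\cA$ and the identity function witness $\fip(\I,\fin^2)\leq\omega_1$.

To see that $\I$ is tall, let $A\subseteq W$ be infinite. If all its columns are finite, then $A\in\I$. If $A\cap W_n$ is infinite, take a maximal finite $F\subseteq\omega_1$ such that $A\cap W_n\cap\bigcap_{\alpha\in F}X_\alpha$ is infinite. This intersection is almost disjoint from $X_\beta$ for all $\beta\notin F$, so it belongs to $\I$.

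To see that $\I$ is a P-ideal, let $B_k\in\I$ for $k\in\omega$. There is $\gamma<\omega_1$ such that $B_k\cap X_\alpha\cap W_n$ is finite for all $k,n\in\omega$ and all $\alpha\geq\gamma$. Since $\mathfrak b>\omega_1$, there are finite sets $F_k\subseteq W$ such that, for each $n$ and each $\alpha\geq\gamma$, we have $B_k\cap X_\alpha\cap W_n\subseteq F_k$ for all but finitely many $k$. Then $\bigcup_k(B_k\setminus F_k)$ belongs to $\I$ and almost contains every $B_k$.
\end{proof}

\end{document}
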